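\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}

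\begin{document}

\title[Iwasawa's and Greenberg's conjectures for non-commutative extensions]{The conjectures of Iwasawa and Greenberg for generic non-commutative extensions of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an arbitrary totally real number field and $p$ an odd prime. The totally real $\Zp\rtimes\Zp$-extensions of $F$ of Kummer type which are unramified outside a large finite set $\Sigma$ form a projective space over $\Zp$. We prove that, once $\Sigma$ is suitably enlarged, almost all of them satisfy the analogues of both Iwasawa's $\mu=0$ conjecture and Greenberg's conjecture. No hypothesis on $F$ is needed. We deduce that the $\mathfrak{M}_H(G)$-conjecture for totally real fields is equivalent to Iwasawa's $\mu=0$ conjecture for CM fields.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

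\subsection{Introduction}

Let $F$ be a totally real number field, $p$ an odd prime and $F^{\cyc}$ the cyclotomic $\Zp$-extension of $F$. Let $\Sigma$ be a finite set of primes of $F$ containing those above $p$. For an algebraic extension $L$ of $F$, write $X_\Sigma(L)$ (resp.\ $X_{\nr}(L)$) for the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $\Sigma$ (resp.\ unramified everywhere). There are two basic conjectures on the size of these modules.
\begin{itemize}
\item \emph{Iwasawa's $\mu=0$ conjecture} predicts that $X_\Sigma(F^{\cyc})$ has no $p$-torsion. Ferrero and Washington proved this when $F/\Q$ is abelian (\cite{FW}).
\item \emph{Greenberg's conjecture} (\cite{Gr2}) predicts that $X_{\nr}(F^{\cyc})$ is pseudo-null, that is, finite. This is open even for real quadratic fields.
\end{itemize}

Non-commutative Iwasawa theory (\cite{CFKSV}) replaces $F^{\cyc}$ by a totally real $p$-adic Lie extension $F^\infty\supseteq F^{\cyc}$. Its main conjecture was proved for special groups by Kato, Kakde and Hara (see \cite{Hara}), and then in general by Ritter--Weiss (\cite{RW}) and Kakde (\cite{Kakde}). All these papers assume $\mu=0$; in \cite{Hara} and \cite{Kakde} the hypothesis is used already to formulate the main conjecture. Johnston and Nickel removed it for abelian extensions (\cite{JN}).

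The main conjecture does not decide whether $X_\Sigma(F^\infty)$ has $p$-torsion, or whether $X_{\nr}(F^\infty)$ is pseudo-null. As far as we know, for a general $F$ the literature contains no totally real $F^\infty$ for which either question is answered. In this paper we answer both, for every $F$, for generic extensions of the smallest non-commutative type.

Put $\Gamma=\Gal(F^{\cyc}/F)$, and let $\vartheta\colon\Gamma\to1+p\Zp$ be the pro-$p$ part of the cyclotomic character. Call $\Sigma$ \emph{admissible} if each of its members not above $p$ has norm $\equiv1 \bmod p$; no other primes can ramify in a pro-$p$ extension of $F$. Let $\fE(\Sigma)$ be the set of Galois extensions $F^\infty/F$ which contain $F^{\cyc}$, are unramified outside $\Sigma$, and are \emph{of Kummer type}:
\[
\Gal(F^\infty/F^{\cyc})\cong\Zp(\vartheta)\qquad\text{as $\Gamma$-modules}.
\]
These fields are totally real. Every $\Zp$-extension of $F^{\cyc}$ which is Galois over $F$ and ramified at some prime not above $p$ is of Kummer type (Remark \ref{rem:type}). For large $\Sigma$, the set $\fE(\Sigma)$ is a projective space $\mathbb{P}^{m-1}(\Zp)$, and ``almost all'' refers to its $\mathrm{GL}_m(\Zp)$-invariant probability measure.

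For $F^\infty\in\fE(\Sigma)$ put $G=\Gal(F^\infty/F)$ and $H=\Gal(F^\infty/F^{\cyc})$. A lift $\gamma\in G$ of a generator of $\Gamma$ defines a tower of totally real number fields
\[
F=F_0\subset F_1\subset F_2\subset\cdots,\qquad [F_n:F]=p^n,
\]
where $F_n$ is the field fixed by $H^{p^n}$ and $\gamma$.

\begin{thm}[=Theorem \ref{thm:main}]\label{thm:A}
Let $F$ be any totally real number field and $p$ any odd prime. Every admissible set is contained in an admissible set $\Sigma$ such that almost all $F^\infty\in\fE(\Sigma)$ have the following properties.
\begin{enumerate}[$(1)$]
\item The maximal pro-$p$ extension of $F^\infty$ unramified outside $\Sigma$ has a free pro-$p$ Galois group. In particular $X_\Sigma(F^\infty)$ has no $p$-torsion, and its $\mu$-invariant is zero.
\item $X_{\nr}(F^\infty)$ is a pseudo-null $\Lambda(G)$-module.
\item For each $\gamma$, the classical Iwasawa invariants $\lambda(F_n^{\cyc}/F_n)$ and $\mu(F_n^{\cyc}/F_n)$ are bounded as $n\to\infty$.
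\end{enumerate}
Moreover, all $F^\infty$ in a non-empty open subset of $\fE(\Sigma)$ satisfy the following.
\begin{enumerate}[$(1)$]
\setcounter{enumi}{3}
\item For a suitable $\gamma$, the number of generators of $X_\Sigma(F_n)$ is bounded as $n\to\infty$. In particular the Leopoldt defect of $F_n$ is bounded.
\end{enumerate}
\end{thm}

We do not prove the two classical conjectures for $F^{\cyc}$ itself. Theorem \ref{thm:A} holds whether or not they are true for $F$. Total reality matters in (2): Hachimori--Sharifi (\cite{HS}) and Kataoka (\cite{Kat}) showed that pseudo-nullity often fails for the minus part over CM extensions.

The theorem also clarifies the role of the hypothesis $\mu=0$. The formulation used in \cite{Hara} and \cite{Kakde} needs $X_\Sigma(F^\infty)$ to be torsion for the canonical Ore set $S$ of \cite{CFKSV}. The larger set $S^*=\bigcup_n p^nS$ is designed to allow positive $\mu$-invariants, and the assertion that an Iwasawa module is $S^*$-torsion is known as the $\mathfrak{M}_H(G)$-conjecture (see \cite{CS}). For totally real fields this apparently weaker assertion is not weaker at all.

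\begin{thm}[=Theorem \ref{thm:equiv}]\label{thm:B}
The module $X_\Sigma(F^\infty)$ is $S^*$-torsion for all finitely ramified pro-$p$ $p$-adic Lie extensions $F^\infty\supseteq F^{\cyc}$ of all totally real fields $F$ if and only if Iwasawa's $\mu=0$ conjecture holds at $p$ for all CM fields.
\end{thm}

We outline the proof of Theorem \ref{thm:A}. Let $\cF_\Sigma$ be the compositum of the members of $\fE(\Sigma)$. Over $\cF_\Sigma$, the relevant Iwasawa modules modulo $p$ have presentations whose linear terms are the cup products
\[
x\cup-\colon H^1(G_\Sigma,A)\to H^2(G_\Sigma,A),\qquad x\in H^1(G_\Sigma,\Fp),\quad A=\Fp\text{ or }\mu_p .
\]
Let $D_\Sigma(A)\subseteq H^1(G_\Sigma,\Fp)\otimes\Fb$ be the locus where this map is not surjective. The arithmetic core of the paper is the following statement.

\begin{prop}[Propositions \ref{prop:A} and \ref{prop:B}]
After a suitable enlargement of $\Sigma$, the locus $D_\Sigma(\Fp)$ has codimension at least one and the locus $D_\Sigma(\mu_p)$ has codimension at least two.
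\end{prop}

Codimension two is the delicate point. We choose auxiliary primes so that the cup product matrix degenerates to the weighted incidence matrix of a cycle passing through all the primes, and we use that a cycle stays connected when one edge is removed. A Bertini theorem for Iwasawa modules then carries the result from $\cF_\Sigma$ down to almost all of its two-dimensional subextensions.

Several ingredients come from earlier work. Deducing pseudo-nullity from cup products is due to McCallum and Sharifi (\cite{MS}, \cite{Sh}), and Lemma \ref{lem:symbol} is the first-order case of the generalized Bockstein maps of \cite{LLSWW}. Controlling cup products by adding tame primes is the method of Labute (\cite{Lab}) and Schmidt (\cite{Sch}); see \cite{Miz} for its relation to Iwasawa modules. Auxiliary primes are used in pairs in \cite{KLR}. The study of Iwasawa invariants on the space of all $\Zp$-extensions of a field, on which Theorem \ref{thm:A} is modelled, goes back to Greenberg (\cite{Gr1}) and Monsky (\cite{Mon}).

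\subsection{Overview}

In \S1 we recall the dimension theory of Iwasawa modules and prove the Bertini theorem. In \S2 we collect the Galois cohomology that we need and describe $\fE(\Sigma)$. In \S3 we state the main theorem and reduce it to two conditions on cup products. The auxiliary primes are constructed in \S4, and the two conditions are achieved in \S5 and \S6. In \S7 we finish the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Notation}

Throughout, $p$ is odd, $F$ is totally real of degree $d$, and $K=F(\mu_p)$. The Teichm\"uller character $\omega$ of $\Gal(K/F)$ is non-trivial, and the cyclotomic character is $\omega\vartheta$. We write $\Sigma_p$ for the set of primes of $F$ above $p$. For a finite set $\Sigma\supseteq\Sigma_p$ of finite primes, $F_\Sigma$ is the maximal extension of $F$ unramified outside $\Sigma$ and the infinite places. We put $G_\Sigma(L)=\Gal(F_\Sigma/L)$ and $G_\Sigma=G_\Sigma(F)$. For a pro-$p$ group $G$ we put $\Lambda(G)=\Zp[[G]]$ and $\Omega(G)=\Fp[[G]]$, and $\fm$ denotes the maximal ideal of either ring. Coinvariants are written $M_G$.

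\section{Preliminaries on Iwasawa modules}

In this section $G=H\rtimes\Gamma$, where $H\cong\Zp^r$ and $\Gamma$ acts on $H$ through the scalar character $\vartheta$. This is a uniform pro-$p$ group of dimension $r+1$, and every closed subgroup of $H$ is normal in $G$. Consequently $(h-1)\Lambda(G)=\Lambda(G)(h-1)$ for $h\in H$. All modules are finitely generated.

\subsection{The dimension of a module}

The ring $\Lambda(G)$ is a noetherian domain. It has a complete filtration by open ideals whose graded ring is a commutative polynomial ring over $\Fp$ in $r+2$ variables of positive weight (\cite{CSS}, \S7). The \emph{dimension} $\delta(M)$ of a $\Lambda(G)$-module is the Krull dimension of its graded module. It agrees with the homological dimension function of \cite{Ven} (see \cite{AB}, \S5). We use the following standard properties.

\begin{enumerate}[($\delta$-1)]
\item For $M\neq0$, $\delta(M)$ is the least integer $e\ge 0$ such that the length of $M/\fm^nM$ is $O(n^e)$. (The filtration above and the $\fm$-adic one bound each other linearly.) In particular $\delta(M)$ may be computed over any quotient of $G$ of the same type through which the action factors.
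\item $\delta(M)=\max\{\delta(M'),\delta(M/M')\}$ for $M'\subseteq M$. If $\delta(M)\le e$, then the number of $e$-dimensional successive quotients in a chain of submodules of $M$ is bounded independently of the chain. (Multiplicities of graded modules are additive.)
\item $M$ is pseudo-null if and only if $\delta(M)\le r$. If $pM=0$, this is equivalent to $M$ being $\Omega(G)$-torsion.
\item $\delta(M)\le\delta(M/yM)+1$ if $y=p$ or $y=h-1$ with $h\in H$. (Filter $M/\fm^nM$ by the powers of $y$ and use ($\delta$-1).)
\end{enumerate}

The $\fm$-adic graded ring of $\Omega(G)$ is the ring of polynomial functions on $H^1(G,\Fp)$ (\cite{DDMS}, Theorem 7.24). If $pM=0$, then by ($\delta$-1) the number $\delta(M)$ is the dimension of the support of $\mathrm{gr}_{\fm}M$ in $H^1(G,\Fp)\otimes\Fb$.

\subsection{A Bertini theorem}

\begin{lem}\label{lem:bertini}
Let $r\ge2$. Suppose that $\delta(M)\le r$, and that $\delta(M_{H'})\le1$ for every open subgroup $H'$ of $H$. Then there are finitely many closed subgroups of infinite index in $H$ such that $\delta(M/(h-1)M)\le r-1$ for every $h\in H$ outside their union.
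\end{lem}

\begin{proof}
Call a module $C$ \emph{critical} if $\delta(C)=r$ and all proper quotients of $C$ have smaller dimension. Every non-zero submodule of a critical module is critical, by ($\delta$-2). Let $Z(C)$ be the kernel of the action of $H$ on $C$.

We claim that $Z(C')=Z(C)$ for every non-zero submodule $C'$ of a critical module $C$. Let $1\neq h\in Z(C')$. Multiplication by $h-1$ gives a surjection $C/C'\to(h-1)C$. It is semilinear for the automorphism $\tau$ of $\Lambda(G)$ defined by $(h-1)a=\tau(a)(h-1)$. So the submodule $(h-1)C$ has dimension less than $r$, and is therefore zero. This proves the claim.

If $\delta(M/(h-1)M)=r$, then $M/(h-1)M$ has a critical quotient $C$, because it is noetherian, and $h\in Z(C)$. The group $Z(C)$ is not open, since $C$ is a quotient of $M_{Z(C)}$ and $r\ge2$. It remains to show that only finitely many groups $Z(C)$ arise from critical quotients $C$ of $M$.

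Let $C_i=M/N_i$ $(1\le i\le s)$ be critical quotients with distinct $Z(C_i)$, and put $N_{<i}=\bigcap_{j<i}N_j$. Suppose $N_{<i}\subseteq N_i$. The module $M/N_{<i}$ has a finite filtration whose graded pieces are submodules of the $C_j$ with $j<i$. The smallest non-zero step $C'$ of the induced filtration on its quotient $C_i$ is a quotient of a submodule $C''$ of some such $C_j$. Both $C'$ and $C''$ are critical, so $C'\cong C''$. The claim gives $Z(C_i)=Z(C_j)$, a contradiction. Hence each $N_{<i}/N_{<i+1}$ is a non-zero submodule of $C_i$ and has dimension $r$. By ($\delta$-2), $s$ is bounded.
\end{proof}

We identify $\mathbb{P}^{r-1}(\Zp)$ with the set of closed subgroups $H_0\subset H$ such that $H/H_0\cong\Zp$.

\begin{prop}\label{prop:bertini}
Under the hypotheses of Lemma $\ref{lem:bertini}$, we have $\delta(M_{H_0})\le1$ for almost all $H_0\in\mathbb{P}^{r-1}(\Zp)$.
\end{prop}

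\begin{proof}
For fixed $n$, the length of $M_{H_0}/\fm^nM_{H_0}$ is a locally constant function of $H_0$. So the set in question is a Borel set, by ($\delta$-1).

Choose $h\in H\setminus H^p$ at random according to Haar measure, and replace $H$ by $H/h^{\Zp}$ and $M$ by $M/(h-1)M$. By Lemma \ref{lem:bertini}, with probability one the new module has dimension at most $r-1$. The hypothesis on open subgroups is inherited. After $r-1$ such steps we reach a quotient $H/H_0\cong\Zp$, and $\delta(M_{H_0})\le1$ with probability one. The law of $H_0$ is invariant under $\mathrm{GL}_r(\Zp)$, so it is the invariant probability measure.
\end{proof}

\section{Basic results on Galois cohomology}

Our reference for this section is \cite{NSW}, Chapters VII and VIII.

\subsection{Large sets and global duality}

\begin{defn}
An admissible set $\Sigma$ is \emph{large} if the class group of the ring $\cO_{K,\Sigma}$ of $\Sigma$-integers of $K$ has order prime to $p$.
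\end{defn}

The class group of $K$ is generated by primes of degree one not above $p$, so every admissible set is contained in a large one. An admissible set containing a large set is large. If $\Sigma$ is large, the class number of $\cO_{F,\Sigma}$ is also prime to $p$.

Let $\Sigma$ be large. Put $n=\#\Sigma$ and $m=\#\{v\in\Sigma\mid\mu_p\subset F_v\}$, so that $n\le m+d$. We use the $\Fp$-vector spaces
\begin{align*}
W_\Sigma&=H^1(G_\Sigma,\Fp), & L_\Sigma&=\bigoplus_{v\in\Sigma}H^1(F_v,\Fp)=\bigoplus_{v\in\Sigma}\Hom(F_v^\times,\Fp),\\
E_\Sigma&=H^1(G_\Sigma,\mu_p)=\cO_{F,\Sigma}^\times/p, & L_\Sigma^*&=\bigoplus_{v\in\Sigma}F_v^\times/p,
\end{align*}
all written additively, and the perfect pairing $\langle x,z\rangle=\sum_vx_v(z_v)$ between $L_\Sigma$ and $L^*_\Sigma$. Each $F_v^\times/p$ with $v\in\Sigma$ has dimension between $2$ and $d+2$.

\begin{prop}\label{prop:duality}
Let $\Sigma$ be large.
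\begin{enumerate}[$(1)$]
\item The localization maps $W_\Sigma\to L_\Sigma$ and $E_\Sigma\to L_\Sigma^*$ are injective, and their images are exact annihilators of each other.
\item $\dim E_\Sigma=n+d-1$, $\dim W_\Sigma=m+1$ and $\dim H^2(G_\Sigma,\Fp)=m$.
\item The local invariants identify $H^2(G_\Sigma,\mu_p)$ with the subspace of $\Fp^\Sigma$ on which the sum of the coordinates vanishes. Up to a fixed sign, $x\cup u=(x_v(u))_{v\in\Sigma}$ for $x\in W_\Sigma$ and $u\in E_\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction to $K$ embeds each kernel in (1) in the group of characters of $\Cl(\cO_{K,\Sigma})/p=0$. The rest of (1) is Poitou--Tate duality. The first formula of (2) is the unit theorem. The second follows from (1) and $\dim L_\Sigma=n+d+m$. The third is the Euler characteristic formula for the totally real field $F$. Finally, (3) follows from the Kummer sequence, the description of the Brauer group of $\cO_{F,\Sigma}$, and local class field theory.
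\end{proof}

From now on we regard $W_\Sigma$ and $E_\Sigma$ as subspaces of $L_\Sigma$ and $L_\Sigma^*$.

\subsection{The family $\fE(\Sigma)$}

Write $\vartheta(\Gamma)=1+p^e\Zp$. The cocycle $a_0=(\vartheta-1)/p^e$ has values in $\Zp(\vartheta)$. Its reduction $c\in W_\Sigma$ is a character cutting out the first layer of $F^{\cyc}$.

\begin{prop}\label{prop:family}
Let $\Sigma$ be large. There is a Galois extension $\cF_\Sigma/F$ with $F^{\cyc}\subseteq\cF_\Sigma\subseteq F_\Sigma$ such that
\[
\Gal(\cF_\Sigma/F)\cong\Zp(\vartheta)^m\rtimes\Gamma,\qquad H^1(\Gal(\cF_\Sigma/F),\Fp)=W_\Sigma,
\]
and $\fE(\Sigma)$ is the set of $\Zp$-extensions of $F^{\cyc}$ inside $\cF_\Sigma$. Thus $\fE(\Sigma)=\mathbb{P}^{m-1}(\Zp)$.
\end{prop}

\begin{proof}
Put $U=H^1(G_\Sigma,\Zp(\vartheta))$. By Kummer theory over $K$, the groups $U$ and $W_\Sigma$ are the $\omega$-eigenspaces of $\cO_{K,\Sigma}^\times\otimes\Zp$ and $\cO_{K,\Sigma}^\times/p$ respectively; here we use that $\Sigma$ is large. Hence $U/pU=W_\Sigma$, and the torsion subgroup of $U$ is cyclic. The class of $a_0$ is torsion and is non-zero modulo $p$, so it generates this subgroup. Choose cocycles $a_1,\dots,a_m$ representing a basis of a complement. They define a homomorphism
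\[
G_\Sigma\longrightarrow\Zp^m\rtimes(1+p^e\Zp),\qquad g\mapsto\bigl((a_1(g),\dots,a_m(g)),\vartheta(g)\bigr).
\]
The reductions of $a_0,\dots,a_m$ form a basis of $W_\Sigma$. So this map is onto the Frattini quotient, and is therefore surjective. Let $\cF_\Sigma$ be the field cut out by it.

If $F^\infty\in\fE(\Sigma)$, then $\Gal(F^\infty/F)\cong\Zp(\vartheta)\rtimes\Gamma$, and the first coordinate is a cocycle on $G_\Sigma$. On $G_\Sigma(F^{\cyc})$ both $a_0$ and all coboundaries vanish, so there this cocycle is a linear combination of $a_1,\dots,a_m$. Hence $F^\infty\subseteq\cF_\Sigma$. The converse is clear, since $\Gamma$ acts by scalars.
\end{proof}

\begin{rem}\label{rem:type}
Let $F^\infty/F$ be Galois with $H=\Gal(F^\infty/F^{\cyc})\cong\Zp$, and suppose that a prime $\fq\nmid p$ ramifies. Its inertia group is open in $H$, and its Frobenius element acts on that group by $N\fq$. So the character $\Gamma\to1+p\Zp$ giving the action on $H$ agrees with $\vartheta$ on an open subgroup, and hence everywhere.
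\end{rem}

\subsection{Iwasawa cohomology}

Let $L\subseteq F_\Sigma$ be a pro-$p$ $p$-adic Lie extension of $F$ with group $G$. For $T=\Fp$, $\mu_p$ or $\Zp(1)$, put
\[
\mathbf{H}(L,T)=H^2(G_\Sigma,\Lambda(G)\otimes T)=\varprojlim_{F'\subseteq L}H^2(G_\Sigma(F'),T),
\]
where $F'$ runs over the finite extensions of $F$ in $L$ and the limit is taken along corestriction. Since $\mathrm{cd}_pG_\Sigma\le2$, the functor $H^2(G_\Sigma,-)$ is right exact. Therefore
\begin{equation}\label{eq:base}
P\otimes_{\Lambda(G)}\mathbf{H}(L,T)\cong H^2(G_\Sigma,P\otimes T)
\end{equation}
for every finitely generated right $\Lambda(G)$-module $P$. In particular $\mathbf{H}(L,T)$ is finitely generated, and $\mathbf{H}(L,T)_N=\mathbf{H}(L^N,T)$ for closed normal subgroups $N$. We abbreviate
\[
\cX(L)=\mathbf{H}(L,\Fp),\qquad\cY(L)=\mathbf{H}(L,\Zp(1)),
\]
and note that $\cY(L)/p=\mathbf{H}(L,\mu_p)$.

Let $X'(L)$ be the largest quotient of $X_{\nr}(L)$ in which all primes above $\Sigma$ split completely. Put $B(L)=\bigoplus_{v\in\Sigma}\Zp[[G/G_v]]$, where $G_v$ is a decomposition group. There are exact sequences
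\begin{gather}
0\to X'(L)\to\cY(L)\to B(L)\to\Zp\to0,\label{eq:Y}\\
B(L)\to X_{\nr}(L)\to X'(L)\to0.\label{eq:nr}
\end{gather}
The first is the limit of the Kummer and Brauer group sequences of the fields $F'$. The second holds because the decomposition group in $X_{\nr}(L)$ of a prime above $v$ is procyclic, with trivial action of $G_v$.

Suppose that $L$ is the cyclotomic $\Zp$-extension of a number field $F'$. Then $B(L)$ has finite $\Zp$-rank, and $X'(L)$ is torsion by Iwasawa's theorem. Hence $\cY(L)$ is a torsion $\Lambda(\Gal(L/F'))$-module. So is $\cX(L)$, being killed by $p$.

\section{The main theorem and the cup product technique}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Every admissible set is contained in a large set $\Sigma$ such that properties $(1)$, $(2)$ and $(3)$ of Theorem $\ref{thm:A}$ hold for almost all $F^\infty\in\fE(\Sigma)$, and property $(4)$ holds on a non-empty open subset of $\fE(\Sigma)$.
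\end{thm}

\subsection{The cup product technique}

For $A=\Fp$ or $\mu_p$, let $D_\Sigma(A)$ be the set of $x\in W_\Sigma\otimes\Fb$ for which
\[
x\cup-\colon H^1(G_\Sigma,A)\otimes\Fb\longrightarrow H^2(G_\Sigma,A)\otimes\Fb
\]
is not surjective. It is Zariski closed and stable under scalars.

\begin{lem}\label{lem:symbol}
Let $L\subseteq F_\Sigma$ be a Galois extension of $F$ whose group $G$ is of the type considered in \S$1$, and put $V=H^1(G,\Fp)\subseteq W_\Sigma$. Then the support of $\mathrm{gr}_{\fm}\mathbf{H}(L,A)$ is contained in $D_\Sigma(A)\cap(V\otimes\Fb)$.
\end{lem}

\begin{proof}
Put $N=\mathbf{H}(L,A)$. Let $\{x_i\}$ be a basis of $V$, and $\{x_i^\vee\}$ the dual basis of $V^\vee=\fm/\fm^2$, where $\fm\subset\Omega(G)$. The extension of Galois modules
\[
0\to V^\vee\to\Omega(G)/\fm^2\to\Fp\to0
\]
has class $\pm\sum_ix_i^\vee\otimes x_i$. Tensoring with $A$ and using \eqref{eq:base}, we obtain $N/\fm N=H^2(G_\Sigma,A)$ and an exact sequence
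\[
H^1(G_\Sigma,A)\to V^\vee\otimes N/\fm N\to\fm N/\fm^2N\to0.
\]
The second map is multiplication, and the first sends $u$ to $\pm\sum_ix_i^\vee\otimes(x_i\cup u)$. Since $\mathrm{gr}_{\fm}N$ is generated in degree zero, it is a quotient of the cokernel of the induced map
\[
\mathrm{Sym}(V^\vee)\otimes H^1(G_\Sigma,A)\to\mathrm{Sym}(V^\vee)\otimes H^2(G_\Sigma,A).
\]
The fibre of this map at $x\in V\otimes\Fb$ is $\pm\,x\cup-$.
\end{proof}

\begin{thm}\label{thm:technique}
Let $\Sigma$ be large with $m\ge2$. Assume the following two conditions.
\begin{enumerate}[{\upshape(A)}]
\item There is $b\in W_\Sigma$, not a multiple of $c$, with $b\notin D_\Sigma(\Fp)$.
\item $D_\Sigma(\mu_p)$ has codimension at least two in $W_\Sigma\otimes\Fb$.
\end{enumerate}
Then $\Sigma$ satisfies the conclusion of Theorem $\ref{thm:main}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:symbol} to $\cF_\Sigma$. As $\dim W_\Sigma=m+1$, condition (A) gives $\delta(\cX(\cF_\Sigma))\le m$, and condition (B) gives $\delta(\cY(\cF_\Sigma)/p)\le m-1$. By ($\delta$-4), the module $M=\cX(\cF_\Sigma)\oplus\cY(\cF_\Sigma)$ has dimension at most $m$.

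Let $H'$ be an open subgroup of $\Gal(\cF_\Sigma/F^{\cyc})$. Its fixed field is the cyclotomic $\Zp$-extension of the number field fixed by $H'\rtimes\Gamma$. By \S2.3, $M_{H'}$ is a finitely generated torsion $\Lambda(\Gamma)$-module, so $\delta(M_{H'})\le1$ by ($\delta$-1). Proposition \ref{prop:bertini} now shows that
\begin{equation}\label{eq:small}
\delta(\cX(F^\infty))\le1\quad\text{and}\quad\delta(\cY(F^\infty))\le1
\end{equation}
for almost all $F^\infty\in\fE(\Sigma)$. We fix such a field and derive (1)--(3). Write $\cX=\cX(F^\infty)$, $\cY=\cY(F^\infty)$ and $\Omega=\Omega(G)$.

\smallskip
(1) Let $\Omega^\vee$ be the Pontryagin dual of $\Omega$. Shapiro's lemma and \eqref{eq:base}, applied to the finite submodules of $\Omega^\vee$, give
\[
H^2(G_\Sigma(F^\infty),\Fp)\cong H^2(G_\Sigma,\Omega^\vee)\cong\Omega^\vee\otimes_\Omega\cX.
\]
The dual of this group is $\Hom_\Omega(\cX,\Omega)$, which is zero because $\cX$ is $\Omega$-torsion. Inflation from the maximal pro-$p$ quotient of $G_\Sigma(F^\infty)$ is injective on $H^2(-,\Fp)$, so that quotient is a free pro-$p$ group. Its abelianization $X_\Sigma(F^\infty)$ is thus a product of copies of $\Zp$.

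\smallskip
(2) We have $\delta(\Zp)=1$. By \eqref{eq:Y} and \eqref{eq:small}, both $X'(F^\infty)$ and $B(F^\infty)$ have dimension at most one. By \eqref{eq:nr} so does $X_{\nr}(F^\infty)$, which is therefore pseudo-null.

\smallskip
(3) The field $F_n^{\cyc}$ is the fixed field of $H^{p^n}$, so $\cY_n=\cY(F_n^{\cyc})$ equals $\cY_{H^{p^n}}$. We take Iwasawa invariants with respect to $\gamma$. By \eqref{eq:Y} and \eqref{eq:nr},
\[
\lambda(F_n^{\cyc}/F_n)\le\lambda(\cY_n)+1,\qquad\mu(F_n^{\cyc}/F_n)=\mu(\cY_n).
\]
Let $P$ be the $p$-power torsion submodule of $\cY$, and put $Q=\cY/P$. All quotients $p^iQ/p^{i+1}Q$ are isomorphic, so $Q/pQ$ is finite by ($\delta$-2). Hence $Q$ has finite $\Zp$-rank, and this rank bounds $\lambda(\cY_n)$.

It also follows that $\mu(\cY_n)\le\mu(P_n)$, where $P_n=P_{H^{p^n}}$. Let $J$ be the kernel of $\Lambda(G)\to\Omega(\Gamma)$. A power of $J$ kills $P_n$, and $\mu(P_n)$ is the sum of the $\Omega(\Gamma)$-ranks of the modules $J^iP_n/J^{i+1}P_n$. So $P_n$, and hence $P$, has a chain of $\Lambda(G)$-submodules with $\mu(P_n)$ successive quotients of dimension one. By ($\delta$-2), $\mu(P_n)$ is bounded.

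\smallskip
(4) Since $b$ is not a multiple of $c$, the fields $F^\infty$ with $b\in H^1(G,\Fp)$ form one fibre of the reduction map $\mathbb{P}^{m-1}(\Zp)\to\mathbb{P}^{m-1}(\Fp)$. This is a non-empty open set. For any $F^\infty$ in it, $V=H^1(G,\Fp)$ has the basis $\{b,c\}$, and we may choose $\gamma$ with $b(\gamma)=0$.

The symbol $t$ of $\gamma-1$ is a linear form on $V$ with kernel $\Fp b$. By Lemma \ref{lem:symbol} and (A), the module $\mathrm{gr}_{\fm}\cX/t\,\mathrm{gr}_{\fm}\cX$ is supported at the origin, and so it is finite. It surjects onto the graded group of $\cX/(\gamma-1)\cX$, so this group is finite too. By \eqref{eq:base}, each $H^2(G_\Sigma(F_n),\Fp)$ is a quotient of $\cX/(\gamma-1)\cX$. As $F_n$ is totally real, the Euler characteristic formula gives
\[
\dim X_\Sigma(F_n)/p=1+\dim H^2(G_\Sigma(F_n),\Fp),
\]
which is bounded. The Leopoldt defect of $F_n$ is $\mathrm{rank}_{\Zp}X_\Sigma(F_n)-1$.
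\end{proof}

\section{Auxiliary primes}

The next proposition says that the way in which new primes are linked with the old ones can be prescribed freely. It depends on the fact that $\mu_p\not\subset F$.

\begin{prop}\label{prop:primes}
Let $\Sigma$ be large, and let $z_j\in L_\Sigma^*$ and $\iota_j\in\Hom(E_\Sigma,\Fp)$ be given for $1\le j\le k$. Then there are an admissible set $\Sigma'=\Sigma\sqcup\{\fq_1,\dots,\fq_k\}$, elements $\pi_j\in E_{\Sigma'}$ and local units $\varepsilon_j\in F_{\fq_j}^\times/p$ with the following properties.
\begin{enumerate}[$(1)$]
\item $E_{\Sigma'}=E_\Sigma\oplus\bigoplus_j\Fp\pi_j$, and $\{\varepsilon_j,\pi_j\}$ is a basis of $F_{\fq_j}^\times/p$.
\item The image of $\pi_j$ in $L_\Sigma^*$ is $z_j$, and its image in $F_{\fq_i}^\times/p$ is zero for $i\ne j$.
\item The image of $u\in E_\Sigma$ in $F_{\fq_j}^\times/p$ is $\iota_j(u)\varepsilon_j$.
\end{enumerate}
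\end{prop}

\begin{proof}
First let $k=1$ and drop the index. Let $M/F$ be the elementary abelian extension with character group $W_\Sigma$. By Proposition \ref{prop:duality} (1), the local reciprocity maps identify $\Gal(M/F)$ with $L_\Sigma^*/E_\Sigma$. Let $N$ be obtained from $K$ by adjoining the $p$-th roots of the $\Sigma$-units of $F$, so that $\Gal(N/K)=\Hom(E_\Sigma,\mu_p)$. The group $\Gal(K/F)$ acts trivially on $\Gal(MK/K)$, and through $\omega\ne1$ on $\Gal(N/K)$. Hence $MK$ and $N$ are linearly disjoint over $K$.

Fix a generator $\zeta$ of $\mu_p$. By Chebotarev's theorem there is a prime $\mathfrak{Q}$ of $K$ of degree one, not above $\Sigma$, whose Frobenius element is $-z$ on $M$ and $u\mapsto\zeta^{\iota(u)}$ on $N$. Let $\fq$ be the prime of $F$ below it. Then $N\fq\equiv1\bmod p$. Let $\varepsilon$ be a unit at $\fq$ with $\varepsilon^{(N\fq-1)/p}\equiv\zeta\bmod\mathfrak{Q}$. Then (3) holds.

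The class number of $\cO_{F,\Sigma}$ is prime to $p$, so some $\pi\in E_{\Sigma'}$ has valuation $1$ modulo $p$ at $\fq$. This gives (1). By global reciprocity in $M/F$, the image of $\pi$ in $L_\Sigma^*/E_\Sigma$ is $z$. Changing $\pi$ by an element of $E_\Sigma$ gives (2).

For general $k$, add the primes one at a time. At the $j$-th step, extend $z_j$ by zero at $\fq_1,\dots,\fq_{j-1}$, and extend $\iota_j$ by zero on $\pi_1,\dots,\pi_{j-1}$.
\end{proof}

We say that $\fq_j$ is \emph{a prime of type} $(z_j,\iota_j)$. An element $x\in L_{\Sigma'}$ is determined by its component $x_\Sigma\in L_\Sigma$ and the scalars
\[
s_j=x_{\fq_j}(\varepsilon_j),\qquad r_j=x_{\fq_j}(\pi_j).
\]
By Proposition \ref{prop:duality} (1), $x$ belongs to $W_{\Sigma'}$ if and only if
\begin{align}
\langle x_\Sigma,u\rangle+\sum_js_j\iota_j(u)&=0\qquad\text{for all }u\in E_\Sigma,\label{eq:R1}\\
\langle x_\Sigma,z_j\rangle+r_j&=0\qquad\text{for all }j.\label{eq:R2}
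\end{align}
The subspace $W_\Sigma\subseteq W_{\Sigma'}$ is defined by the vanishing of all the $s_j$.

\section{Cup products with coefficients in $\Fp$}

Let $\Sigma$ be large and $b\in W_\Sigma$. Put
\[
\cL(b)=\{x\in L_\Sigma\mid b_v\cup x_v=0\text{ in }H^2(F_v,\Fp)\text{ for all }v\in\Sigma\}
\]
and $\Sel(b)=W_\Sigma\cap\cL(b)$. Since $p$ is odd, $b\in\Sel(b)$.

Suppose that $b_v\neq0$ for all $v\in\Sigma$. The condition at $v$ is empty if $\mu_p\not\subset F_v$. Otherwise it defines a hyperplane, by local duality. So $\cL(b)$ has codimension $m$ in $L_\Sigma$. If $v\nmid p$, then $H^1(F_v,\Fp)$ is a plane, and the condition at $v$ says that $x_v\in\Fp b_v$.

\begin{defn}
A pair $(\Sigma,b)$ is \emph{rigid} if $\Sigma$ is large, $b\in W_\Sigma$ is ramified at some prime not above $p$, $b_v\ne0$ for all $v\in\Sigma$, and $\Sel(b)=\Fp b$.
\end{defn}

\begin{lem}\label{lem:rigid}
Let $(\Sigma,b)$ be rigid.
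\begin{enumerate}[$(1)$]
\item $\Sigma$ satisfies condition {\upshape(A)}.
\item Let $\Sigma'$ be obtained by adding primes of types $(z_j,\iota_j)$ with $\langle b,z_j\rangle\ne0$ for all $j$. Then $(\Sigma',b)$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $c$ is unramified outside $p$, so $b$ is not a multiple of $c$. The kernel of $b\cup-$ on $W_\Sigma$ lies in $\Sel(b)=\Fp b$. Hence $b\cup-$ is surjective by Proposition \ref{prop:duality} (2).

(2) By \eqref{eq:R2}, the class $b$ has $s_j=0$ and $r_j\neq0$ for each $j$. So its new components are non-zero, and every element of the new Selmer group has all $s_j=0$. Such an element lies in $W_\Sigma\cap\cL(b)=\Fp b$.
\end{proof}

\begin{prop}\label{prop:A}
Every admissible set is contained in a set $\Sigma$ which belongs to a rigid pair $(\Sigma,b)$.
\end{prop}

\begin{proof}
Start with a large set $\Sigma$, and choose $y\in L_\Sigma$ with all components non-zero. Add one prime of type $(0,-\langle y,\cdot\rangle)$. By \eqref{eq:R1} and \eqref{eq:R2}, the data $x_\Sigma=y$, $s=1$, $r=0$ define a global class. After renaming, we have a pair $(\Sigma,b)$ with all the required properties except possibly $\Sel(b)=\Fp b$. It suffices to show that, if $\dim\Sel(b)\ge2$, there is another such pair $(\Sigma',b')$ with $\Sigma'\supset\Sigma$ and $\dim\Sel(b')<\dim\Sel(b)$.

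We have
\[
\dim(W_\Sigma+\cL(b))=(m+1)+(\dim L_\Sigma-m)-\dim\Sel(b)<\dim L_\Sigma.
\]
So some non-zero $u_0\in W_\Sigma^\perp=E_\Sigma$ annihilates $\cL(b)$. Choose $\iota\in\Hom(E_\Sigma,\Fp)$ with $\iota(u_0)\neq0$. Since $\dim\Sel(b)\ge2$, we can also choose $z_1,z_2\in L_\Sigma^*$ such that
\[
\langle b,z_1\rangle=\langle b,z_2\rangle=1,\qquad\langle\Sel(b),z_1-z_2\rangle\neq0.
\]
Add two primes, of types $(z_1,\iota)$ and $(z_2,-\iota)$. The data $b'_\Sigma=b$, $s_1=s_2=1$, $r_1=r_2=-1$ satisfy \eqref{eq:R1} and \eqref{eq:R2}. They define a class $b'\in W_{\Sigma'}$ which is ramified at the new primes and has all its components non-zero.

Let $x\in\Sel(b')$, with coordinates $x_\Sigma,s_j,r_j$. Then $x_\Sigma\in\cL(b)$ and $r_j=-s_j$. Equation \eqref{eq:R1} for $u_0$ gives $s_1=s_2$. Equation \eqref{eq:R1} for all $u$ then gives $x_\Sigma\in W_\Sigma$, so $x_\Sigma\in\Sel(b)$. Finally \eqref{eq:R2} gives
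\[
\langle x_\Sigma,z_1\rangle=s_1=s_2=\langle x_\Sigma,z_2\rangle.
\]
Thus $x\mapsto x_\Sigma$ embeds $\Sel(b')$ in the proper subspace of $\Sel(b)$ annihilated by $z_1-z_2$.
\end{proof}

\section{Cup products with coefficients in $\mu_p$}

\subsection{Removing units of small support}

The \emph{support} of an element of $L_\Sigma^*$ is the set of $v\in\Sigma$ at which its component is non-zero.

\begin{lem}\label{lem:support}
Let $(\Sigma,b)$ be rigid. After enlarging $\Sigma$, the pair $(\Sigma,b)$ is still rigid and every non-zero element of $E_\Sigma$ has at least three primes in its support.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rigid} (2) we may make $m$ as large as we like. So we may assume that
\[
p^{m+1}-p^m>(m+d)\,p^{d+2}
\]
holds for $m$ and for all larger integers. The left side is the number of classes in $L_\Sigma^*/E_\Sigma$ on which $b$ does not vanish. The right side bounds the number of classes represented by an element supported at one prime at most. Hence there is $z\in L_\Sigma^*$ such that $\langle b,z\rangle\neq0$ and every element of $z+E_\Sigma$ has at least two primes in its support.

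Suppose that a non-zero $u_0\in E_\Sigma$ has at most two primes in its support. Add a prime $\fq$ of type $(z,\iota)$, where $\iota(u_0)\ne0$. The pair stays rigid. Each element of $E_{\Sigma'}\setminus E_\Sigma$ is non-zero at $\fq$ and at two or more primes of $\Sigma$. The support of an element of $E_\Sigma$ does not shrink, and that of $u_0$ gains $\fq$. So the integer
\[
\sum_{0\neq u\in E_\Sigma}\max\{0,\,3-\#\,\mathrm{supp}(u)\}
\]
decreases strictly when $\Sigma$ is replaced by $\Sigma'$. After finitely many steps it is zero.
\end{proof}

\subsection{A cycle through all the primes}

\begin{prop}\label{prop:B}
Let $(\Sigma,b)$ be rigid. Then there is $\Sigma'\supset\Sigma$ such that $(\Sigma',b)$ is rigid and $\Sigma'$ satisfies condition {\upshape(B)}.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ satisfies the conclusion of Lemma \ref{lem:support}. Write $\Sigma=\{v_i\mid i\in\Z/n\Z\}$. The space $F_{v_i}^\times/p$ has dimension at least two, and $b_{v_i}\neq0$. So it contains linearly independent elements $z_i^+$ and $z_i^-$ on which $b_{v_i}$ does not vanish. Regard them as elements of $L_\Sigma^*$, and define linear forms on $W_\Sigma$ by
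\[
\alpha_i^{\pm}(a)=\langle a,z_i^{\pm}\rangle.
\]
Any two of these $2n$ forms are linearly independent. Indeed, a relation between two of them would give a non-zero element of $W_\Sigma^\perp=E_\Sigma$ supported at two primes at most.

Since $\dim E_\Sigma\ge n$, we can choose $u_i\in E_\Sigma$ and $\iota_i\in\Hom(E_\Sigma,\Fp)$, for $i\in\Z/n\Z$, such that $\iota_i(u_i)=1$ and $\iota_i(u_j)=0$ for $j\neq i$. Let $\Sigma'$ be obtained by adding $2n$ primes:
\[
\fq_i\ \text{ of type }(z_i^+,\iota_i),\qquad\fq_i'\ \text{ of type }(z_{i+1}^-,-\iota_i).
\]
Write $\pi_i$ and $\pi_i'$ for the corresponding elements of $E_{\Sigma'}$. By Lemma \ref{lem:rigid} (2), the pair $(\Sigma',b)$ is rigid.

Let $a\in W_\Sigma\otimes\Fb$ and $\beta=(\beta_i)\in\Fb^{\,n}$. Take $x_\Sigma=a$, and let the $s$-coordinate be $\beta_i$ at both $\fq_i$ and $\fq_i'$. Then \eqref{eq:R1} holds, and \eqref{eq:R2} determines the $r$-coordinates. This defines a class $x=x(a,\beta)\in W_{\Sigma'}\otimes\Fb$ which depends linearly on $(a,\beta)$. Denote by $[v]$ the basis vector of $\Fb^{\,\Sigma'}$ attached to $v$. By Proposition \ref{prop:duality} (3) and Proposition \ref{prop:primes}, we have up to sign
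\begin{equation}\label{eq:cycle}
\begin{aligned}
x\cup\pi_i&=\alpha_i^+(a)\bigl([v_i]-[\fq_i]\bigr),\\
x\cup u_i&=\beta_i\bigl([\fq_i]-[\fq_i']\bigr)+\sum_{v\in\Sigma}a_v(u_i)[v],\\
x\cup\pi_i'&=\alpha_{i+1}^-(a)\bigl([v_{i+1}]-[\fq_i']\bigr).
\end{aligned}
\end{equation}
These $3n$ vectors correspond to the edges of the cycle
\[
\dots,\ v_i,\ \fq_i,\ \fq_i',\ v_{i+1},\ \fq_{i+1},\ \fq_{i+1}',\ \dots
\]
which passes once through each of the $3n$ primes of $\Sigma'$. Give the three edges in \eqref{eq:cycle} the \emph{weights} $\alpha_i^+$, $\beta_i$ and $\alpha_{i+1}^-$. The $3n$ weights are pairwise non-proportional linear forms in $(a,\beta)$.

The space $H^2(G_{\Sigma'},\mu_p)$ has dimension $3n-1$. For an edge $\epsilon$, let $\Delta_\epsilon(a,\beta)$ be the determinant, in a fixed basis of this space, of the vectors \eqref{eq:cycle} attached to the other edges. It is a homogeneous polynomial. For a non-zero polynomial $f(a,\beta)$, let $\mathrm{in}(f)$ be the sum of its terms of highest total degree in $\beta$. We have $\mathrm{in}(fg)=\mathrm{in}(f)\,\mathrm{in}(g)$.

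The edges other than $\epsilon$ form a path through all the vertices, so the differences of their endpoints form a basis of $H^2(G_{\Sigma'},\mu_p)$. The sum over $v$ in \eqref{eq:cycle} does not involve $\beta$. Therefore $\Delta_\epsilon\neq0$, and $\mathrm{in}(\Delta_\epsilon)$ is a non-zero constant times the product of the weights of all edges other than $\epsilon$. These $3n$ products have no common factor. If $f$ divides every $\Delta_\epsilon$, then $f$ is homogeneous and $\mathrm{in}(f)$ is constant, so $f$ is constant.

Now suppose that $D_{\Sigma'}(\mu_p)$ contains a hypersurface. Then all the minors of size $3n-1$ of the matrix of $x\cup-$ are divisible by a homogeneous polynomial $g$ of positive degree on $W_{\Sigma'}\otimes\Fb$. The polynomial $g(x(a,\beta))$ divides every $\Delta_\epsilon$, and it is either zero or of positive degree. This is a contradiction, so (B) holds.
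\end{proof}

\section{Proof of the main theorem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Propositions \ref{prop:A} and \ref{prop:B}, the given admissible set is contained in a set $\Sigma$ which satisfies (B) and belongs to a rigid pair. It satisfies (A) by Lemma \ref{lem:rigid} (1), and $m\ge2$ by construction. Now apply Theorem \ref{thm:technique}.
\end{proof}

\begin{rem}
Property (1) holds for almost all members of $\fE(\Sigma')$ for \emph{every} admissible $\Sigma'\supseteq\Sigma$. To see this, put $\mathcal{G}=\Gal(\cF_\Sigma/F)$ and consider the localization sequence
\[
H^2(G_\Sigma,\Omega(\mathcal{G}))\to H^2(G_{\Sigma'},\Omega(\mathcal{G}))\to\bigoplus_{v\in\Sigma'\setminus\Sigma}H^2(F_v,\Omega(\mathcal{G})).
\]
By local duality the term at $v$ is $\Fp[[\mathcal{G}/\mathcal{G}_v]]$, which is torsion because $\mathcal{G}_v$ is infinite. So the middle term has dimension at most $m$. By \eqref{eq:base} and ($\delta$-4), the module $\cX(\cF_{\Sigma'})$ formed with $\Sigma'$ has dimension at most $m'$, the value of $m$ for $\Sigma'$. The proof of (1) in Theorem \ref{thm:technique} then applies unchanged. We do not know the corresponding statement for property (2).
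\end{rem}

\subsection{The $\mathfrak{M}_H(G)$-conjecture}

Let $F^\infty\supseteq F^{\cyc}$ be a $p$-adic Lie extension of $F$, and put $H=\Gal(F^\infty/F^{\cyc})$. A finitely generated Iwasawa module $X$ is $S$-torsion if and only if it is finitely generated over $\Lambda(H)$. It is $S^*$-torsion if and only if $X/X[p^\infty]$ is finitely generated over $\Lambda(H)$ (\cite{CFKSV}, \S2 and \S3).

\begin{thm}\label{thm:equiv}
For a totally real field $F$, the following are equivalent.
\begin{enumerate}[{\upshape(a)}]
\item $X_{\Sigma_p}(F^{\cyc})$ is finitely generated over $\Zp$.
\item $X_\Sigma(F^\infty)$ is $S$-torsion for every finite $\Sigma\supseteq\Sigma_p$ and every pro-$p$ $p$-adic Lie extension $F^\infty/F$ with $F^{\cyc}\subseteq F^\infty\subseteq F_\Sigma$.
\item $X_\Sigma(F^\infty)$ is $S^*$-torsion for all such $\Sigma$ and $F^\infty$.
\end{enumerate}
These statements hold for all totally real $F$ if and only if $\mu(L^{\cyc}/L)=0$ for all CM fields $L$.
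\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is well known, and we recall the argument. Only finitely many primes of $F^{\cyc}$ lie above $\Sigma\setminus\Sigma_p$, and their inertia groups in $X_\Sigma(F^{\cyc})$ are procyclic. So $X_\Sigma(F^{\cyc})$ is finitely generated over $\Zp$. In the exact sequence
\begin{equation}\label{eq:five}
H_2(H,\Zp)\to X_\Sigma(F^\infty)_H\to X_\Sigma(F^{\cyc})\to H_1(H,\Zp)\to0
\end{equation}
the homology groups of $H$ are finitely generated over $\Zp$, and Nakayama's lemma gives (b). The implication (b)$\Rightarrow$(c) is trivial.

Assume (c). By Theorem \ref{thm:main} there are $\Sigma$ and $F^\infty\in\fE(\Sigma)$ such that $X_\Sigma(F^\infty)$ has no $p$-torsion. By (c), this module is finitely generated over $\Lambda(H)$. By \eqref{eq:five}, $X_\Sigma(F^{\cyc})$ is finitely generated over $\Zp$, and so is its quotient $X_{\Sigma_p}(F^{\cyc})$. This is (a).

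The last assertion follows from Kummer duality and the reflection principle (\cite{NSW}, Chapter XI, \S4). They show that $\mu(K^{\cyc}/K)=0$ implies (a), and that the converse holds when $[K:F]=2$. Every CM field $L$ is contained in the CM field $L(\mu_p)$, which is of the form $F(\mu_p)$ with $F$ its maximal real subfield. Finally, the vanishing of $\mu$ passes to subfields.
\end{proof}

\end{document}
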